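# Buyer-Optimal Learning in Auctions without Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buyers with independent binary values learn about them through private signals, and a seller responds with a revenue-maximizing auction. Chen and Yang (2023) found the symmetric signals that maximize the buyers' surplus. They left open the existence and shape of an optimum when signals may differ across buyers. We prove that an optimum exists for any number of buyers and any prior means. With $n$ buyers, each signal can be built from at most $n+1$ generalized Pareto pieces whose virtual values are common to all buyers. With two buyers we solve the problem completely, and for equal means the solution is symmetric exactly when the mean is at least $p^*\approx0.527$. In large markets asymmetry always helps, and it can raise the buyers' surplus by up to about 31 percent.

> The existence and exact shape of an asymmetric buyer-optimal information structure remains unknown to us.
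> —Chen and Yang (2023, Section 5.2 of the arXiv version)

## 1 Introduction

Bidders often depend on others to learn what an object is worth to them. An advertiser sees only the user data that a platform releases, and a contractor sees only the site survey that a regulator requires. A seller who knows these arrangements will adapt her auction to them. A regulator acting for the buyers must therefore anticipate the seller's response.

Three forces shape the regulator's choice. First, information creates surplus by moving the object toward the buyer who values it most. Second, information changes the demand that the seller faces, and hence how much she can extract. Third, buyers compete away one another's rents. The last force suggests that identical buyers might be better off learning in different ways.

Chen and Yang (2023) study this problem with binary values. They solve it when all buyers must receive identically distributed signals, and they show that this restriction is costly in some cases. This paper studies the unrestricted problem and allows the prior means to differ.

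Our approach is to cut an information structure into *layers*. A layer records, for one threshold, the probability that each buyer's virtual value exceeds it. Once the order in which types are served is fixed, both the prior means and the buyers' surplus are linear in the distribution of layers.

The first result applies to any number of buyers. An optimum exists, and it can be taken to be a *ladder* with at most $n+1$ layers. Each signal then consists of an atom at the top, finitely many generalized Pareto pieces, and possibly an atom at zero.

With two buyers, one layer suffices and we find it explicitly. One buyer receives the signal that would be optimal if he faced the seller alone. When the prior means are equal and low, his rival learns either that the object is worthless or that its value exceeds a higher floor.

We then ask how much symmetry costs. For any number of buyers, the best symmetric structure is suboptimal whenever it sometimes leaves the object unsold. In large markets it is suboptimal at every prior, and we give sharp bounds on the loss. Extensions cover arbitrary bounded priors and other objectives.

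For three or more buyers, our answer on shape is not a closed form. We reduce the problem to a finite-dimensional program, but we do not solve that program or determine the least number of layers that it needs.

**Related Literature.** Roesler and Szentes (2017) solve the one-buyer problem with a truncated Pareto signal, which also appears in Condorelli and Szentes (2020). Bergemann and Pesendorfer (2007) show that *seller*-optimal information is asymmetric. Bergemann, Heumann and Morris (2024) study bidder-optimal information for general priors and obtain a generalized Pareto segment between regions of full disclosure.

The closest paper is Chen and Yang (2023). We take from it the idea of working with the distribution of virtual values, and of removing irregularity and negative virtual values by a mean-preserving spread. Their Proposition 1 improves on symmetry with two buyers and a low prior, and in the limit of many buyers. It does not establish that any asymmetric structure is optimal. We use their large-market example in one of our lower bounds.

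Finally, the constants $1/e$ and $0.2815$ in our large-market result are known from the study of minimax regret (Bergemann and Schlag, 2008; Anunrojwong, Balseiro and Besbes, 2022), where means are unconstrained.

## 2 Model

A seller (she) has one object, which she values at zero. There are $n\ge2$ risk-neutral buyers (each he).

**Buyers.** Values $v_i\in\{0,1\}$ are independent, with means $p_i\in(0,1)$. Buyer $i$ privately observes a signal of $v_i$, independent of the other buyers' values and signals. His posterior mean $X_i$ can have any distribution on $[0,1]$ with mean $p_i$.

We write $X_i=x_i(U_i)$, where the *quantiles* $U_i$ are independent and uniform on $(0,1]$, and $x_i$ is nonincreasing and left-continuous. An *information structure* is a profile $x=(x_1,\dots,x_n)$ with $\int_0^1x_i=p_i$ for every $i$.

**Seller.** The seller observes $x$ and chooses a Bayesian incentive compatible, interim individually rational mechanism that maximizes revenue. Her revenue is $\Pi(x)$. Among optimal mechanisms she selects one that is best for the buyers.

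**Designer.** The designer chooses $x$ to maximize the buyers' total expected surplus $B(x)$.

**Timing.** The designer announces $x$, the seller announces a mechanism, and the buyers observe their signals and play.

## 3 Preliminaries

**The Seller's Problem.** Let $\rho_i$ be the least nondecreasing concave majorant of the revenue curve $qx_i(q)$. Then $\rho_i(0)=0$, and $\phi_i\equiv\rho_i'\in[0,1]$ is the positive part of the ironed virtual value. We use two standard facts (Myerson, 1981; see Monteiro and Svaiter, 2010, for arbitrary distributions).

First, in any incentive compatible and individually rational mechanism, the probability $Q_i(q)$ that buyer $i$ wins at quantile $q$ is nonincreasing, and

$$
\text{revenue}\;\le\;\sum_i\int_0^1Q_i\phi_i\;\le\;E\max_i\phi_i(U_i)\;=\;\Pi(x).\tag{1}
$$

Second, suppose $qx_i(q)=\rho_i(q)$ on $(0,a_i]$ and $x_i=0$ afterward. Then any allocation rule whose $Q_i$ are nonincreasing and vanish beyond $a_i$ can be implemented with revenue $\sum_i\int Q_i\phi_i$. Within an atom, the mechanism draws the quantile itself.

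**From Signals to Layers.** For $0\le s\le a\le1$, and for vectors $s\in[0,1]^n$, respectively, let

$$
m(s,a)\equiv\int_0^a\min\{1,s/q\}\,dq=s\Big(1+\ln\frac as\Big),\qquad H(s)\equiv\prod_i(1-s_i).
$$

Fix a structure $x$ and put $\bar x_i(q)\equiv\rho_i(q)/q\ge x_i(q)$. Choose $a_i$ so that $\int_0^{a_i}\bar x_i=p_i$, and call quantiles $q\le a_i$ *active*. Let $\hat x_i$ equal $\bar x_i$ at active quantiles and zero elsewhere. The *layer* at $\kappa\in[0,1]$ is the vector with coordinates

$$
s_i(\kappa)\equiv\big|\{q\le a_i:\phi_i(q)>\kappa\}\big|.
$$

Consider the rule that serves the active buyer with the highest $\phi_i$, breaking ties by the highest $\bar x_i$ and then by index. Let $Q_i^*$ be its winning probabilities, and define

$$
f(\kappa)\equiv\sum_i\int_{s_i(\kappa)}^{a_i}Q_i^*(q)\,\frac{s_i(\kappa)}q\,dq.
$$

**Lemma 1 (Layers).** *Each $\hat x_i$ is a mean-preserving spread of $x_i$, and*

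$$
p_i=\int_0^1m(s_i(\kappa),a_i)\,d\kappa,\qquad \Pi(x)\ge\int_0^1\big(1-H(s(\kappa))\big)d\kappa,\qquad B(x)\le\int_0^1f(\kappa)\,d\kappa.
$$

**Ladders.** Structures with finitely many layers take the following form.

**Definition 1 (Ladder).** A *ladder with $J$ layers* consists of weights $w_1,\dots,w_J\ge0$ that sum to one and vectors $0\le s^1\le\dots\le s^J\le a$ in $[0,1]^n$, with $\sum_jw_jm(s_i^j,a_i)=p_i$ for all $i$. Its signals are

$$
x_i(q)=\sum_jw_j\min\{1,s_i^j/q\}\ \text{ for }q\le a_i,\qquad x_i(q)=0\ \text{ for }q>a_i.
$$

Set $s^0=0$ and $s^{J+1}=a$, and call $(s_i^{j-1},s_i^j]$ buyer $i$'s $j$th *tier*. On this tier,

$$
x_i(q)=\kappa_j+\frac{\pi_{ij}}q,\qquad\text{where }\ \kappa_j\equiv\sum_{l\ge j}w_l,\quad\pi_{ij}\equiv\sum_{l<j}w_ls_i^l.
$$

A tier with $\pi_{ij}=0$ is part of the top atom. On any other tier, $\Pr(X_i\ge v)=\pi_{ij}/(v-\kappa_j)$. This is a generalized Pareto distribution whose virtual value $\kappa_j$ does not depend on $i$.

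The *ladder auction* finds the occupied tier with the smallest index and serves the buyer with the highest posterior mean in that tier. Ties are broken by index, and the object is unsold if no buyer is active.

**Lemma 2 (Ladder Auction).** *The ladder auction maximizes revenue, which equals $\sum_jw_j(1-H(s^j))$. With one layer, it serves the buyer with the highest positive posterior mean, and*

$$
B=H(s)-\int_0^1\prod_i\big(1-\min\{a_i,s_i/v\}\big)\,dv.\tag{2}
$$

A one-layer signal $(s_i,a_i)$ has mass $s_i$ at one and mass $1-a_i$ at zero. Between the *floor* $y_i\equiv s_i/a_i$ and one, it satisfies $\Pr(X_i\ge v)=s_i/v$.

## 4 Buyer-Optimal Information

### 4.1 Benchmarks

Let $\sigma_i\in(0,1)$ solve $m(\sigma_i,1)=p_i$, and put $L_i\equiv\ln(1/\sigma_i)$. We call $(s_i,a_i)=(\sigma_i,1)$ the *monopoly signal*. It is optimal when buyer $i$ is alone (Roesler and Szentes, 2017).

For a common mean $p$, Chen and Yang (2023, Theorem 2) identify a threshold $r_b$, which depends on $n$. If $p<r_b$, the best symmetric structure has one layer and $a_i<1$, so the object is sometimes unsold. If $p\ge r_b$, it has no atom at zero.

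### 4.2 Existence and Shape

**Proposition 1 (Optimal Ladders).** *For every $n$ and all prior means, a buyer-optimal information structure exists. It can be chosen to be a ladder with at most $n+1$ layers, against which the seller runs the ladder auction.*

The designer's problem therefore has at most $n^2+3n$ variables.

The bound on layers comes from counting constraints. Reweighting the layers changes every buyer's virtual values by the same monotone transformation. The seller is therefore still willing to serve types in the original order. The designer can exploit this freedom until only $n+1$ layers remain: one for each mean and one for the total weight.

### 4.3 Two Buyers

Let $s^*\approx0.2032$ be the root of $\ln(1/s)=2(1-s)$ in $(0,1)$, and let $p^*\equiv m(s^*,1)\approx0.527$. For $j\in\{1,2\}$ define

$$
g_j(\ell)\equiv2\sigma_j-1+\sigma_je^\ell\big[\ell(1+L_j)-\ell^2-1\big].\tag{3}
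$$

If $p_j<p^*$, then $g_j$ has a unique root $\ell_j^*\in(0,L_j)$, as we show in the Appendix. If $p_j\ge p^*$, set $\ell_j^*\equiv L_j$.

The *structure with base $j$* has one layer. Buyer $j$ receives his monopoly signal, and the other buyer $i$ receives

$$
s_i=\frac{p_i}{1+\ell},\qquad a_i=s_ie^\ell,\qquad\text{where }\ell=\min\{\ell_j^*,L_i\}.
$$

**Proposition 2 (Two Buyers).** *Let $n=2$.*

*(i) For any prior means, the better of the structures with base 1 and base 2 is buyer-optimal.*

*(ii) If $p_1=p_2\ge p^*$, the unique optimum gives both buyers the monopoly signal.*

*(iii) If $p_1=p_2<p^*$, the structures with base 1 and base 2 are the only optima, and both are asymmetric.*

With two buyers, merging all layers into one spreads the posterior means, which raises the available surplus. It also lowers the seller's revenue, because $H$ is concave when expressed in terms of the layer's means. The designer gains on both counts.

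For example, let $p_1=p_2=0.2$. The base buyer's posterior mean ranges over approximately $[0.050,1]$. His rival learns that the object is worthless with probability about $0.57$, and otherwise has a posterior mean in approximately $[0.164,1]$.

The base buyer is always active, so the object is always sold. With two buyers, the failure of trade in the best symmetric structure is therefore caused by the symmetry restriction.

### 4.4 Exclusion and Symmetry

**Proposition 3 (Symmetric Exclusion Is Never Optimal).** *Let $n\ge2$ buyers have a common mean $p<r_b$. Then no symmetric structure is buyer-optimal.*

At the best symmetric structure, one buyer can be switched to the monopoly signal without changing the buyers' total surplus. After the switch, it is strictly beneficial to raise another buyer's floor.

### 4.5 Large Markets

For a common mean $p$, let $B_n(p)$ be the optimal surplus and $B_n^{\rm sym}(p)$ the best surplus under symmetry. Define

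$$
\gamma\equiv\max_{S\ge0}\Big\{e^{-S}-\int_0^1e^{-S/v}\,dv\Big\}\approx0.2815.
$$

**Proposition 4 (Large Markets).** *For every $p\in(0,1)$,*

$$
\lim_nB_n^{\rm sym}(p)=\gamma(1-p)\;<\;\liminf_nB_n(p)\;\le\;\limsup_nB_n(p)\;\le\;\frac{1-p}e.
$$

*Both constants are sharp. We have $\liminf_nB_n(p)/(1-p)\to1/e$ as $p\to1$, and $B_n(p)\le\gamma+2\sqrt p$ for all $n$ and $p$.*

In a large market the seller can secure nearly $p$, which leaves a range of length $1-p$ in which rents can arise. Rents in this range are greatest when one informed buyer faces uninformed rivals. That buyer can be made strong enough only when the prior is high. The resulting gain approaches the factor $1/(e\gamma)\approx1.307$.

### 4.6 Summary of Findings

**Shape.** Finitely many Pareto pieces with common virtual values always suffice. With two buyers, each signal needs one piece.

**Symmetry.** With two identical buyers, symmetry is optimal exactly when $p\ge p^*$. It fails for every $n$ at low priors, and for every prior at large $n$.

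**Trade.** With two buyers, the optimum in Proposition 2 always allocates the object to the buyer with the higher posterior mean.

## 5 Extensions

### 5.1 General Priors

Suppose the values are independent with arbitrary distributions on $[0,1]$. The feasible distributions of $X_i$ are then the mean-preserving contractions of buyer $i$'s prior. A ladder need not be feasible, but existence survives.

**Proposition 5 (General Priors).** *A buyer-optimal information structure exists for any independent priors on $[0,1]$.*

### 5.2 Other Objectives

Return to binary values, and suppose the designer also wants to reduce revenue.

**Proposition 6 (Weighted Objectives).** *For every $\alpha\ge0$, the objective $B-\alpha\Pi$ is maximized by a ladder with at most $n+1$ layers. If $n=2$, one layer suffices.*

## 6 Model Assumptions

### 6.1 Tie-Breaking

On each tier the seller is indifferent among many allocations. We resolve this indifference in the buyers' favor, as Chen and Yang (2023) do. Our upper bounds hold for every revenue-maximizing mechanism, but attainment uses this convention.

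### 6.2 The Number of Buyers

The concavity behind Proposition 2 fails with three buyers, since merging layers can then raise revenue. We conjecture that an optimum with a single Pareto piece per buyer always exists. We have not proved this, and none of our results depends on it.

## 7 Conclusion

Buyer-optimal information exists without any symmetry restriction, and with binary values it has a finite description. For two buyers that description is explicit. Treating identical buyers differently can restore trade in small markets and raise their surplus substantially in large ones.

## 8 Appendix

We repeatedly use the following fact. Suppose $x'$ and $x$ are nonincreasing, have the same integral, and $x'-x$ is first nonnegative and then nonpositive. Then $x'$ is a mean-preserving spread of $x$, and $\int Qx'\ge\int Qx$ for every bounded nonincreasing $Q$.

### 8.1 Proof of Lemma 1

The difference $\hat x_i-x_i$ is nonnegative up to $a_i$ and nonpositive afterward. Hence $\hat x_i$ is a mean-preserving spread of $x_i$.

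For almost every active $q$, we have $\phi_i(q)=\int_0^1\mathbf 1\{q\le s_i(\kappa)\}\,d\kappa$. Integrating in $q$ gives

$$
\bar x_i(q)=\int_0^1\min\{1,s_i(\kappa)/q\}\,d\kappa,\qquad \bar x_i(q)-\phi_i(q)=\int_0^1\frac{s_i(\kappa)}q\,\mathbf 1\{q>s_i(\kappa)\}\,d\kappa.\tag{4}
$$

The first identity yields the formula for $p_i$. The probability that some active buyer has $\phi_i>\kappa$ is $1-H(s(\kappa))$, so (1) yields the bound on $\Pi$.

Let $Q_i$ come from any revenue-maximizing mechanism. Both inequalities in (1) then bind, so the winner almost surely has the highest $\phi_i$. Since $Q_i$ is nonincreasing and $\phi_i\ge0$, the buyers' surplus is

$$
\sum_i\int_0^1Q_i(x_i-\phi_i)\le\sum_i\int_0^{a_i}Q_i(\bar x_i-\phi_i)\le\sum_i\int_0^{a_i}Q_i^*(\bar x_i-\phi_i).
$$

For the second inequality, note that $\bar x_i-\phi_i\ge0$. Moreover, the rule behind $Q^*$ maximizes this difference among the active buyers with the highest $\phi_i$. By (4), the last sum equals $\int_0^1f$. ∎

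### 8.2 Proof of Lemma 2

On $(0,a_i]$ the revenue curve is $\sum_jw_j\min\{q,s_i^j\}$, which is concave and nondecreasing. It therefore equals $\rho_i$ there. Also, $\phi_i=\kappa_j$ on tier $j$, and $\phi_i=0$ beyond $a_i$.

The ladder auction is monotone in each buyer's quantile. It serves a buyer with the highest $\phi_i$ whenever some buyer is active. By the second fact in Section 3, its revenue is $E\max_i\phi_i=\sum_jw_j(1-H(s^j))$, which is optimal.

With one layer, the first tier has posterior mean one, so total surplus is $E\max_iX_i$. No mechanism generates more. Since $\Pr(X_i\ge v)=\min\{a_i,s_i/v\}$ for $v\in(0,1]$, subtracting $1-H(s)$ gives (2). ∎

### 8.3 Proof of Proposition 1

Let $V$ denote the buyers' surplus in a ladder auction. It equals the expectation of the winner's $x_i-\phi_i$. By Lemma 2, $V\le B$ for every ladder.

*Step 1. For every structure $x$, some ladder with at most $n+1$ layers has $V\ge B(x)$.*

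The mean of a bounded random vector lies in the convex hull of its range. Apply this to the vector with coordinates $m(s_i(\kappa),a_i)$ and $f(\kappa)$. By Lemma 1, there are finitely many thresholds $t_j$ and weights $w_j\ge0$ such that

$$
\sum_jw_j=1,\qquad\sum_jw_jm(s_i(t_j),a_i)=p_i\ \text{ for all }i,\qquad\sum_jw_jf(t_j)\ge B(x).
$$

Holding the thresholds fixed, maximize the last sum over nonnegative weights subject to the $n+1$ equalities. This linear program has an optimal solution with at most $n+1$ positive weights.

List the corresponding thresholds in decreasing order and set $s^j\equiv s(t_j)$. These vectors are increasing, so together with $a$ they form a ladder.

Up to null sets, the tier of an active type is determined by the position of its original $\phi_i$ among the thresholds. The rule behind $Q^*$ therefore serves a buyer in the first occupied tier. By (4) applied to the new ladder, that buyer's expected posterior mean net of virtual value is $\sum_jw_jf(t_j)$. The ladder auction selects from the same tier and chooses the highest posterior mean. Hence $V\ge\sum_jw_jf(t_j)\ge B(x)$.

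*Step 2. $V$ attains its maximum over ladders with $n+1$ layers.*

Zero weights are allowed and $m$ is continuous, so the parameters form a nonempty compact set. Fix a parameter vector, and a quantile profile in which no $U_i$ equals $a_i$ or any $s_i^j$. Near these parameters, every buyer's tier is constant. The winner's $x_i-\phi_i$ is then a maximum of finitely many continuous functions, or zero if nobody is active. The excluded profiles are null, so $V$ is continuous by bounded convergence.

A maximizer $x^*$ satisfies $B(x^*)\ge V(x^*)\ge B(x)$ for every $x$. Taking $x=x^*$ shows that the ladder auction attains $B(x^*)$. ∎

### 8.4 One-Layer Calculations

With the mean held fixed, a one-layer signal is determined by $s_i\in[\sigma_i,p_i]$ through

$$
\ell_i=\frac{p_i}{s_i}-1\in[0,L_i],\qquad y_i=e^{-\ell_i},\qquad a_i=\frac{s_i}{y_i}.
$$

The floor $y_i$ increases with $s_i$. We have $a_i=1$ exactly when $s_i=\sigma_i$, and $y_i=1$ exactly when $s_i=p_i$.

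Write $b(s)$ for (2), and let

$$
D_i(v)\equiv\min\{a_i,s_i/v\},\qquad G_{-i}(v)\equiv\prod_{l\ne i}(1-D_l(v)).
$$

The derivative of $D_i(v)$ in $s_i$ is $1/v$ above $y_i$ and $-\ell_i/y_i$ below it. Thus $b$ is continuously differentiable, with

$$
b_i\equiv\frac{\partial b}{\partial s_i}=-G_{-i}(1)+\int_{y_i}^1G_{-i}(v)\frac{dv}v-\frac{\ell_i}{y_i}\int_0^{y_i}G_{-i}(v)\,dv.\tag{5}
$$

**Lemma 3 (Free Switch).** *Suppose all buyers other than $j$ have a common floor $y<1$. Suppose also that $y_j\le y$, $a_j<1$ and $b_j=0$. Then lowering $s_j$ to $\sigma_j$ leaves $b$ unchanged and strictly raises $b_i$ for every $i\ne j$.*

*Proof.* On $(0,y]$, the function $G_{-j}$ equals a constant $c\ge0$. Whenever $y_j\le y$, equation (5) becomes

$$
b_j=-G_{-j}(1)+\int_y^1\big(G_{-j}(v)-c\big)\frac{dv}v.\tag{6}
$$

This does not depend on $s_j$. It stays at zero as $s_j$ falls, which proves the first claim.

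Let $\varepsilon\equiv s_j-\sigma_j>0$, $\ell\equiv\ln(1/y)$ and $R\equiv\prod_{l\ne i,j}(1-D_l)$. The function $R$ is constant on $(0,y]$. The switch lowers $D_j$ by $\varepsilon/v$ on $[y,1]$. Since the mean is fixed, it raises $\int_0^yD_j$ by $\varepsilon\ell$. By (5), the change in $b_i$ is

$$
\varepsilon\Big[-R(1)+\int_y^1R(v)\frac{dv}{v^2}+\frac{\ell^2}yR(y)\Big].\tag{7}
$$

From (6) and $b_j=0$,

$$
\int_y^1(1-D_i)R\,\frac{dv}v\ge(1-s_i)R(1).
$$

Because $1-D_i\le1-s_i$, it follows that $\int_y^1R\,dv/v\ge R(1)>0$. Therefore $\int_y^1R\,dv/v^2>R(1)$, and (7) is positive. ∎

### 8.5 Proof of Proposition 2

*Step 1. One layer suffices.*

Fix $x$, with the objects of Lemma 1. The function $m(\cdot,a_i)$ increases from $0$ to $a_i$ on $[0,a_i]$. Denote its inverse by $\tau_i$, and define

$$
h(m_1,m_2)\equiv(1-\tau_1(m_1))(1-\tau_2(m_2)).
$$

At an interior point, write $\lambda_i\equiv\ln(a_i/\tau_i)$. Then $\tau_i'=1/\lambda_i$ and $\tau_i''=1/(\tau_i\lambda_i^3)$, so

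$$
h_{11}=-\frac{1-\tau_2}{\tau_1\lambda_1^3},\qquad h_{22}=-\frac{1-\tau_1}{\tau_2\lambda_2^3},\qquad h_{12}=\frac1{\lambda_1\lambda_2}.
$$

The determinant is positive because $\tau_i\lambda_i\le\tau_i\ln(1/\tau_i)<1-\tau_i$. Thus $h$ is concave, and strictly concave in the interior.

Let $\tilde s_i\equiv\tau_i(p_i)$, and let $\tilde x$ be the one-layer structure $(\tilde s,a)$. Lemma 1 and Jensen's inequality give

$$
\Pi(x)\ge1-\int_0^1H(s(\kappa))\,d\kappa\ge1-H(\tilde s)=\Pi(\tilde x).\tag{8}
$$

On $(0,\tilde s_i]$, we have $\tilde x_i=1\ge\hat x_i$. On $(\tilde s_i,a_i]$, the function $q(\tilde x_i-\hat x_i)=\tilde s_i-\rho_i(q)$ is nonincreasing. So $\tilde x_i$ is a mean-preserving spread of $\hat x_i$, and hence of $x_i$. The maximum is convex in each argument, so

$$
B(x)\le E\max_iX_i-\Pi(x)\le E\max_i\tilde X_i-\Pi(\tilde x)=B(\tilde x).\tag{9}
$$

*Step 2. We find the best layer.*

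Take a maximizer of $b$. Both floors are below one, since (5) gives $b_i<0$ when $y_i=1$. Label the buyers so that $y_j\le y_i$.

If $a_j<1$, then $s_j$ is interior and $b_j=0$. Lemma 3 then gives another maximizer with $s_j=\sigma_j$. We may therefore assume that buyer $j$ has his monopoly signal and that $\ell_i\le\min\{L_i,L_j\}$.

In this range, $G_{-i}(v)=1-\sigma_j/v$ on $[y_i,1]$, and $\int_0^{y_i}D_j=p_j-\sigma_j\ell_i$. Substituting these and $p_j=\sigma_j(1+L_j)$ into (5) gives $b_i=g_j(\ell_i)$. Moreover,

$$
g_j'(\ell)=\sigma_je^\ell(1+\ell)(L_j-\ell),\qquad g_j(0)=\sigma_j-1<0,\qquad g_j(L_j)=L_j-2(1-\sigma_j).
$$

So $g_j$ is strictly increasing on $[0,L_j]$. The function $\ln(1/s)-2(1-s)$ is strictly convex, with zeros at $s^*$ and $1$. Hence $g_j(L_j)>0$ exactly when $p_j<p^*$.

Since $s_i$ decreases with $\ell_i$, the surplus strictly increases in $\ell_i$ below $\ell_j^*$ and strictly decreases above it. The unique best choice is $\ell_i=\min\{\ell_j^*,L_i\}$. This proves (i).

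*Step 3. With equal means, there are no other one-layer optima.*

Suppose a maximizer has $y_j\le y_i$ and $a_j<1$. Equal means imply $s_i\ge s_j>\sigma_i$, so $s_i$ is interior and $b_i=0$. By Lemma 3, the free switch produces a maximizer with $b_i>0$. This is impossible, so $a_j=1$, and Step 2 determines $s_i$.

The resulting structure is symmetric exactly when $\ell_j^*=L_j$, that is, when the common mean is at least $p^*$.

*Step 4. With equal means, every optimum has one layer.*

Let $x$ be optimal. Then $\tilde x$ is one of the structures in Step 3, and equality holds throughout (8) and (9). Since $0<\tilde s_i<a_i$, strict concavity gives $s(\kappa)=\tilde s$ for almost every $\kappa$. Thus $\rho_i(q)=\min\{q,\tilde s_i\}$, and $x_i(q)\le\min\{1,\tilde s_i/q\}$.

For a buyer with $a_i=1$, equality of means now gives $x_i=\tilde x_i$. It remains to consider a buyer $i$ with $a_i<1$. His rival $j$ has the monopoly signal, and $y_i>\sigma_j$.

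Let $d(v)\equiv\Pr(\tilde X_i\ge v)-\Pr(X_i\ge v)$. This function is nondecreasing on $(0,y_i]$, nonnegative on $[y_i,1]$, and has integral zero. So there is $v_0\le y_i$ such that $d\le0$ before $v_0$ and $d\ge0$ after it.

Let $G(v)\equiv(1-\sigma_j/v)^+$, with $G(0)=0$. Equality in (9) implies

$$
\int_0^1\big(G(v)-G(v_0)\big)\,d(v)\,dv=0.
$$

The integrand is nonnegative and $G$ is strictly increasing on $[\sigma_j,1]$. Hence $d=0$ almost everywhere on that interval. Since $y_i>\sigma_j$, monotonicity gives $d\le0$ below $\sigma_j$. The zero integral then gives $d=0$ almost everywhere, so $x=\tilde x$. This proves (ii) and (iii). ∎

### 8.6 Proof of Proposition 3

By the result quoted in Section 4.1, the best symmetric structure has one layer and $a_i<1$. Its floor is below one, since a common floor of one yields zero surplus. The common $s_i$ is therefore interior, and the derivative of $b$ along the diagonal is zero. By symmetry, every $b_i$ is zero.

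Apply Lemma 3 with $j=1$. The surplus is unchanged and now $b_2>0$. A small increase in $s_2$ yields more surplus than any symmetric structure. ∎

### 8.7 Proof of Proposition 4

*Step 1. We bound the surplus in a layer.*

Under the rule behind $Q^*$, the winner has $U_i>s_i(\kappa)$ only if $U_l>s_l(\kappa)$ for every buyer $l$. Hence $f(\kappa)\le\beta(s(\kappa))$, where

$$
\beta(s)\equiv E\Big[\max_l\frac{s_l}{U_l}\;;\;U_l>s_l\text{ for all }l\Big]=H(s)-\int_0^1\prod_l(1-s_l/v)^+\,dv.
$$

Clearly $\beta\le H$. We need two further bounds.

First, let $z\equiv1-H(s)$. The function $t\mapsto\prod_l(1-s_lt)^+$ is convex, being a product of nonnegative, nonincreasing convex functions. It equals $1$ at $t=0$ and $1-z$ at $t=1$, so it is at least $(1-zt)^+$ for $t\ge1$. Therefore

$$
\beta(s)\le z\ln(1/z)\le1/e.\tag{10}
$$

Second, suppose every $s_l\le\varepsilon<1$, and write $H(s)=e^{-S}$. For $v>\varepsilon$, we have $-\ln(1-s_l/v)\le s_l/(v-\varepsilon)$. Since $\sum_ls_l\le S$, the product in $\beta$ is at least $e^{-S/(v-\varepsilon)}$. Therefore

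$$
\beta(s)\le e^{-S}-\int_0^{1-\varepsilon}e^{-S/v}\,dv\le\gamma+\varepsilon.\tag{11}
$$

*Step 2. We prove the upper bounds.*

Fix $\varepsilon\in(0,1)$, and let $K\equiv\{\kappa:H(s(\kappa))\ge\varepsilon\}$. On $K$ we have $\sum_is_i(\kappa)\le\ln(1/\varepsilon)$. The function $m(\cdot,1)$ is increasing and concave, and it dominates $m(\cdot,a_i)$. For large $n$, averaging the mean constraints over buyers therefore gives

$$
p\le1-|K|+m\big(\ln(1/\varepsilon)/n,\,1\big).
$$

Thus $|K|\le1-p+o(1)$, uniformly over structures. Outside $K$ we have $\beta<\varepsilon$. Lemma 1 and (10) give $\limsup_nB_n(p)\le(1-p)/e+\varepsilon$.

For a symmetric structure and large $n$, every coordinate of $s(\kappa)$ is at most $\varepsilon$ on $K$. So (11) gives $\limsup_nB_n^{\rm sym}(p)\le(1-p)(\gamma+\varepsilon)+\varepsilon$. Now let $\varepsilon\to0$ in both bounds.

For the bound at small $p$, note that each $s_i(\cdot)$ is nonincreasing with integral at most $p$. Hence $s_i(\kappa)\le\sqrt p$ whenever $\kappa\ge\sqrt p$. Applying (11) to these layers and $\beta\le1$ to the rest gives $B_n(p)\le\gamma+2\sqrt p$.

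*Step 3. We construct good structures.*

Consider a ladder with weight $1-k$ on a layer $s$ and weight $k$ on the layer $a$. Its auction gives the buyers $1-k$ times expression (2).

Give every buyer $a_i=1$ and $s_i=S/n$, and choose $k=k_n$ to satisfy the mean constraint. This is possible for large $n$, and $k_n\to p$. If $S=S^*$ attains $\gamma$, the surplus converges to $\gamma(1-p)$. Together with Step 2, this proves the symmetric limit.

Now keep $k_n$, but give buyer 1 a fixed $s_1=z\in(0,p)$. Choose $a_1$ to solve

$$
k_na_1+(1-k_n)\,m(z,a_1)=p.
$$

The left side is strictly increasing in $a_1$. It equals $z<p$ at $a_1=z$, and for large $n$ it exceeds $p$ at $a_1=1$. So a solution exists. It converges to the solution $A$ of $pA+(1-p)m(z,A)=p$, and the surplus converges to $(1-p)\Gamma$, where

$$
\Gamma\equiv(1-z)e^{-S}-\int_0^1\big(1-\min\{A,z/v\}\big)e^{-S/v}\,dv.
$$

*Step 4. We prove the lower bounds.*

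For $p>1/e$, take $S=0$ and $z=1/e$. This has the form of the example in Chen and Yang (2023), in which all rivals are uninformed. Then $\Gamma=z\ln(A/z)$. As $p\to1$ we have $A\to1$, so $\Gamma\to1/e$.

For an arbitrary $p$, note that $S^*>0$. For small $z$, choose $S$ so that $(1-z)e^{-S}=e^{-S^*}$. Then

$$
\Gamma-\gamma=\int_0^1e^{-S/v}\Big[(1-z)^{1/v}-1+\min\{A,z/v\}\Big]dv.
$$

As $z\to0$, we have $A\to1$ and $S\to S^*$. For $v\ge z/A$, the bracket is nonnegative by Bernoulli's inequality. For $v\in[1/3,1/2]$ and small $z$, it is at least $z^2(1-z)$ by Taylor's theorem. The range $v<z/A$ contributes at least $-e^{-SA/z}$, which is $o(z^2)$. Hence $\Gamma>\gamma$ for small $z$. ∎

### 8.8 Proof of Proposition 5

Take feasible structures $x^k$, with optimal mechanisms, whose surplus approaches the supremum. Write the interim winning probabilities and payments as functions $Q_i^k$ and $T_i^k$ of the quantile. They are nonincreasing and take values in $[0,1]$. Payments are nonnegative because the lowest type earns zero in an optimal mechanism.

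By Helly's theorem, along a subsequence $x_i^k$, $Q_i^k$ and $T_i^k$ converge pointwise to some $x_i$, $Q_i$ and $T_i$. The limit $x$ is feasible, because mean-preserving contractions are defined by weak inequalities between integrals.

Along a further subsequence, the allocation rules converge weak-* in $L^\infty([0,1]^n)$. After a change on a null set, the limit rule has winning probabilities $Q_i$. The incentive and participation inequalities pass to the limit. We thus obtain a feasible mechanism for $x$ whose revenue is $\lim_k\Pi(x^k)$ and whose buyers' surplus is the supremum.

It remains to show that $\Pi(x^k)\to\Pi(x)$. Fix $\varepsilon>0$. Convergence of monotone functions gives, for large $k$,

$$
x_i^k(q)\ge x_i(q+\varepsilon)-\varepsilon\qquad\text{for all }q\in(0,1-\varepsilon].
$$

It follows that $\rho_i^k+2\varepsilon$ majorizes $qx_i(q)$, so $\rho_i\le\rho_i^k+2\varepsilon$. The same argument applies with the roles reversed. The concave functions $\rho_i^k$ therefore converge uniformly to $\rho_i$, and their derivatives converge almost everywhere. Equation (1) gives $\Pi(x^k)\to\Pi(x)$, so the limit mechanism is optimal for the seller. ∎

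### 8.9 Proof of Proposition 6

By Lemma 1,

$$
B(x)-\alpha\Pi(x)\le\int_0^1\big[f(\kappa)-\alpha\big(1-H(s(\kappa))\big)\big]d\kappa.
$$

By Lemma 2, a ladder's revenue is $\sum_jw_j(1-H(s^j))$. The proof of Proposition 1 therefore applies with this integrand in place of $f$. For $n=2$, inequalities (8) and (9) show that passing to one layer weakly lowers $\Pi$ and weakly raises $B$. ∎

## References

Anunrojwong, J., S. Balseiro, and O. Besbes (2022). "On the Robustness of Second-Price Auctions in Prior-Independent Mechanism Design." *Proceedings of the ACM Conference on Economics and Computation.*

Bergemann, D., T. Heumann, and S. Morris (2024). "Bidder-Optimal Information Structures in Auctions." Cowles Foundation Discussion Paper 2375R1.

Bergemann, D., and M. Pesendorfer (2007). "Information Structures in Optimal Auctions." *Journal of Economic Theory* 137, 580–609.

Bergemann, D., and K. Schlag (2008). "Pricing without Priors." *Journal of the European Economic Association* 6, 560–569.

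Chen, Y.-C., and X. Yang (2023). "Information Design in Optimal Auctions." *Journal of Economic Theory*, article 105710. arXiv:2010.08990.

Condorelli, D., and B. Szentes (2020). "Information Design in the Holdup Problem." *Journal of Political Economy* 128, 681–709.

Monteiro, P. K., and B. F. Svaiter (2010). "Optimal Auction with a General Distribution: Virtual Valuation without Densities." *Journal of Mathematical Economics* 46, 21–31.

Myerson, R. (1981). "Optimal Auction Design." *Mathematics of Operations Research* 6, 58–73.

Roesler, A.-K., and B. Szentes (2017). "Buyer-Optimal Learning and Monopoly Pricing." *American Economic Review* 107, 2072–2080.
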